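\documentclass[12pt]{article}
\usepackage[left=80pt,right=80pt,top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathcal S}
\renewcommand{\H}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Higher-order spectral shift function for unbounded resolvent comparable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be self-adjoint and let $V$ be a symmetric perturbation such that $(H+V-i)^{-1}-(H-i)^{-1}$ belongs to the Schatten ideal $\S^p$, $1<p<\infty$. For bounded $V$ and $p=n\in\N$, van Nuland and Skripka constructed the spectral shift functions of orders $2n-1$ and $2n$. We treat unbounded $V$ subordinate to $|H|^\alpha$, $0\le\alpha<1$, as an operator or as a form, and determine exactly the orders $m$ for which a spectral shift function always exists. For operators and $p=n$ the condition is $m\ge n+\frac{n-1}{1-\alpha}$. We also find the optimal integrability weight. It is $(1+|x|)^{-\alpha m-(2-\alpha)p}$, apart from an unavoidable logarithmic loss at certain integer exponents. Subordination to a power cannot be relaxed: there is a relatively compact perturbation, with resolvent difference in every $\S^p$, $p>1$, that has no spectral shift function of any order.
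\end{abstract}

\section{Introduction}

Let $H$ be a self-adjoint operator in a separable Hilbert space $\H$ and let $V$ be a symmetric perturbation. Consider the Taylor remainder
\[
R_{m,H,f}(V)=f(H+V)-\sum_{l=0}^{m-1}\frac1{l!}\frac{d^l}{dt^l}f(H+tV)\Big|_{t=0}.
\]
A \emph{spectral shift function of order $m$} is a real-valued $\eta_m\in L^1_{\rm loc}(\R)$ such that, at least for $f\in C_c^\infty(\R)$, this remainder is trace class and
\begin{equation}\label{tf}
\Tr R_{m,H,f}(V)=\int_\R f^{(m)}(x)\eta_m(x)\,dx.
\end{equation}
For $V\in\S^m$ it was constructed by Krein \cite{Kr53} ($m=1$), Koplienko \cite{Ko} ($m=2$), and Potapov, Skripka and Sukochev \cite{PSS13} ($m\ge3$). Perturbations of differential operators are seldom compact, but they often satisfy the \emph{resolvent comparable condition}
\begin{equation}\label{rcc}
\delta:=\|(H+V-i)^{-1}-(H-i)^{-1}\|_p<\infty.
\end{equation}
Van Nuland and Skripka \cite{NS25} proved that if $V$ is bounded and $p=n\ge2$ is an integer, then $\eta_{2n-1}$ and $\eta_{2n}$ exist and are integrable with the weights $(1+|x|)^{-4n-2}$ and $(1+|x|)^{-4n-3}$. They left the case of unbounded $V$ open. That case is the subject of this paper.

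\paragraph{Main results and an application.}
Write $u(x)=x-i$ and $\jb x=|u(x)|$, and let $0\le\alpha<1$. A symmetric operator $V$ is \emph{$\alpha$-subordinate} if $N:=\|V\jb H^{-\alpha}\|<\infty$. A symmetric form $V$ is \emph{$\alpha$-form-subordinate} if $N:=\|\jb H^{-\alpha/2}V\jb H^{-\alpha/2}\|<\infty$; then $H+V$ is the form sum (see Lemma \ref{scale}). The first property implies the second by interpolation. For $\alpha=0$ both mean that $V$ is bounded.

Let $\V_m$ be the set of $f\in C^m(\R)$ such that $u^{l+1}f^{(l)}$ is the Fourier transform of a finite complex measure for $l=0,\dots,m$. It contains $C_c^{m+1}(\R)$, the Schwartz functions, the bounded rational functions vanishing at infinity, and the test functions of the main theorems of \cite{NS25}.

\begin{thm}\label{main}
Let $1<p<\infty$, $0\le\alpha<1$, $m\in\N$, and put
\[
s=\alpha m+(2-\alpha)p.
\]
Assume \eqref{rcc} and one of the following conditions:
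\begin{itemize}
\item[\rm(O)] $V$ is $\alpha$-subordinate, $\;m\ge\max\{p,2\}+\dfrac{p-1}{1-\alpha}$, and $m\ge2\lceil p\rceil-1$;
\item[\rm(F)] $V$ is $\alpha$-form-subordinate and $\;2\lceil m/2\rceil\ge\dfrac{2-\alpha}{1-\alpha}\,p$.
\end{itemize}
Then $s\le m+1$, and there is a real-valued $\eta_m\in L^1(\R,\jb x^{-m-1}dx)$ such that $R_{m,H,f}(V)\in\S^1$ and \eqref{tf} holds for every $f\in\V_m$. It is unique up to a polynomial of degree at most $m-1$. Each of the following can be achieved by a choice of this polynomial, with $C$ depending only on $m,p,\alpha$ and an upper bound for $N$.
\begin{enumerate}[\rm(i)]
\item If $s\notin\{1,\dots,m-1\}$, then $\int_\R|\eta_m(x)|\jb x^{-s}dx\le CN^{m-p}\delta^p$.
\item For every $s$, we have $\int_{-r}^r|\eta_m|\le CN^{m-p}\delta^p\,r^s$ for $r\ge1$. In particular, $\eta_m$ is integrable with the weight $\jb x^{-s}\log^{-1-\epsilon}(2+|x|)$ for all $\epsilon>0$.
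\item If $H$ is semibounded, then $\eta_m\in L^1(\R,\jb x^{-s}dx)$ for every $s$.
\end{enumerate}
\end{thm}

For an integer $p=n\ge2$, the inequalities in (O) reduce to
\[
m\ge n+\frac{n-1}{1-\alpha}.
\]
Neither the orders nor the weights can be improved.

\begin{thm}\label{sharp}
Let $p,\alpha,m,s$ be as above.
\begin{enumerate}[\rm(i)]
\item If an inequality in {\rm(O)}, respectively {\rm(F)}, fails, then there are $H\ge0$, an $\alpha$-subordinate, respectively $\alpha$-form-subordinate, $V$ satisfying \eqref{rcc}, and $f\in C_c^\infty(\R)$ with $R_{m,H,f}(V)\notin\S^1$.
\item If $\omega\ge0$ and $\omega(x)\to\infty$ as $x\to\infty$, then there are $H\ge0$ and an $\alpha$-subordinate $V$ satisfying \eqref{rcc} for which no $\eta_m$ is integrable with the weight $\omega(x)\jb x^{-s}$.
\item If $s\in\{1,\dots,m-1\}$, then there are $H$ and an $\alpha$-subordinate $V$ satisfying \eqref{rcc} for which no $\eta_m$ is integrable with the weight $\jb x^{-s}\log^{-1}(2+|x|)$.
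\end{enumerate}
\end{thm}

One would like the theorem of \cite{NS25} to hold for all relatively bounded $V$, perhaps at higher orders. This is false, and subordination to a power is the exact boundary.

\begin{thm}\label{never}
Let $\phi:[0,\infty)\to[1,\infty)$ be a Borel function that is not $O(x^\alpha)$ at infinity for any $\alpha<1$. There are self-adjoint operators $H\ge0$ and $V$ and a function $f\in C_c^\infty(\R)$ such that $V\phi(H)^{-1}$ is bounded, $V(H-i)^{-1}$ is compact, \eqref{rcc} holds for every $p>1$, and $R_{m,H,f}(V)\notin\S^1$ for every $m\in\N$.
\end{thm}

As an application, take $H=-\Delta$ and $H+V=(-i\nabla-a)^2$ in $L^2(\R^d)$, where $a\in L^n\cap W^{1,\infty}$ is a real vector field, $n\ge2$ is an integer, and $3n>d$. Then $V$ is $\frac12$-subordinate. Write $|a_j|=|a_j|^{1/3}|a_j|^{2/3}$ in the first-order terms. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} then gives $\jb H^{-1}V\jb H^{-1}\in\S^n$, which is \eqref{rcc} with $p=n$. Hence $\eta_m$ exists for all $m\ge3n-2$.

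\paragraph{Method.}
A remainder of order $m$ is built from products of $m$ copies of $V$ separated by resolvents. We split each resolvent into two fractional powers and attach one to each neighbouring copy of $V$. Finding the best splitting is a linear program. Its dual has three extremal solutions, and these give both the inequalities in (O) and the counterexamples. The weight comes from an estimate for multiple operator integrals that is summable over dyadic scales (Theorem \ref{dyadic}).

We rely on the main estimate of \cite{PSS13}, where triangular truncation also plays a central role. The change of variables \eqref{cov} is from \cite{NS25}, and the finite rank approximation follows \cite{PSS13,NS25}. The polynomial normalization in Section 5 is Campanato's telescoping argument \cite{Ca}.

\paragraph{Relation to earlier results.}
The case $p=1$, $m=1$ is due to Krein \cite{Kr62}. The closest result is that of \cite{NS25}. For $\alpha=0$ and $p=n$, Theorem \ref{main} recovers its orders $2n-1$ and $2n$ and lowers both weight exponents to $2n$. The constants in \cite{NS25} are explicit in $\|V\|$, whereas we do not track the dependence of $C$ on $N$.

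Chattopadhyay, van Nuland and Pradhan \cite{CNP}, extending \cite{NS22}, treated unbounded $V$. They obtained $\eta_n$ when $V(H-i)^{-1}\in\S^n$, and all orders when $V(H-i)^{-k}\in\S^{n/k}$ for $k=1,\dots,n$. Positivity under these hypotheses is studied in \cite{PS}. The optimal weight for $\eta_1$ when $V\jb H^{-\alpha}\in\S^1$ is found in \cite{APZ}. All these hypotheses are one-sided and make $V$ relatively compact, which \eqref{rcc} does not.

Trace formulas for resolvent comparable pairs with no further condition on $V$ appear in \cite{Ne,PSS15,Sk,CPS}. They replace the Taylor remainder by other expressions. Theorem \ref{never} shows that some replacement is necessary in that generality.

\section{Preliminaries}

In Sections 2--5 we assume the hypotheses of Theorem \ref{main} and, discarding a trivial case, that $V\ne0$. Both (O) and (F) imply $m\ge3$. We put $\gamma=1-\alpha$, and
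\[
\kappa=0\ \text{ in case (O)},\qquad\kappa=\alpha/2\ \text{ in case (F)}.
\]
Constants $C$ depend only on $m,p,\alpha$ and an upper bound for $N$. We write $\S^\infty$ for the bounded operators, and convergence in $\S^\infty$ means strong$^*$ convergence. With this convention, multiplication $\S^{q_1}\times\S^{q_2}\to\S^q$, $\frac1{q_1}+\frac1{q_2}=\frac1q\le1$, is sequentially continuous \cite[Lemma 2.5]{NS25}.

\paragraph{Subordinate perturbations.}
For $c\in\R$ let $\H_c$ be the Hilbert space with norm $\|\jb H^c\psi\|$. Let $\X$ be the space of bounded symmetric maps $W:\H_{\alpha-\kappa}\to\H_{-\kappa}$, with norm $N(W)$. Thus $V\in\X$ and $N(V)=N$. By symmetry, $W$ also maps $\H_\kappa$ to $\H_{\kappa-\alpha}$ with the same norm.

\begin{lem}\label{scale}
Let $W\in\X$ and $N(W)\le4N$. The restriction $A$ of $H+W:\H_{1-\kappa}\to\H_{-\kappa}$ to the preimage of $\H$ is self-adjoint. For $0\le c\le1-\kappa$ we have $\dom\jb A^c=\H_c$ and
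\[
\|\jb H^c\jb A^{-c}\|+\|\jb A^c\jb H^{-c}\|\le C.
\]
\end{lem}

We denote this operator by $H+W$. In case (O) it is the operator sum on $\dom H$.

\begin{proof}
For $z=\pm iy$, $y\ge1$ and $0\le c\le1$ we have $\|\jb H^c(H-z)^{-1}\|\le y^{c-1}$. Choose $y_0\ge1$ with $4Ny_0^{\alpha-1}\le\frac12$ and let $y\ge y_0$. Then $W(H-z)^{-1}$ has norm at most $\frac12$ on $\H_{-\kappa}$. Hence $H+W-z:\H_{1-\kappa}\to\H_{-\kappa}$ has an inverse of norm at most $2$. So $A$ is symmetric and $A\pm iy$ are onto, which gives self-adjointness. Moreover,
\[
\|(A-z)^{-1}-(H-z)^{-1}\|_{\H\to\H_{1-\kappa}}\le2\|W(H-z)^{-1}\|_{\H\to\H_{-\kappa}}\le Cy^{\alpha-\kappa-1}.
\]
Apply to $A$ and $H$ the formula
\[
(y_0^2+x^2)^{-c/2}=\mathrm{const}\int_{y_0}^\infty(y^2-y_0^2)^{-c/2}\Big(\frac1{x-iy}-\frac1{x+iy}\Big)dy
\]
with $c=1-\kappa$, and subtract. The integrand is $O(y^{\alpha-2})$ at infinity as a map $\H\to\H_{1-\kappa}$. Thus $\|\jb H^c\jb A^{-c}\|\le C$ for $c=1-\kappa$, and for smaller $c$ by the Heinz inequality. In particular, for $\varphi\in\dom A$ and $\psi\in\H_{1-\kappa}$,
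\[
|((A-i)\varphi,\psi)|=|(\varphi,(H+W+i)\psi)|\le C\|\jb A^\kappa\varphi\|\,\|\psi\|_{\H_{1-\kappa}}.
\]
Hence $\|\jb A^{1-\kappa}\psi\|\le C\|\psi\|_{\H_{1-\kappa}}$, and the Heinz inequality finishes the proof.
\end{proof}

It follows that $(A-i)^{-1}$ maps $\H_{-\kappa}$ to $\H_{1-\kappa}$ with norm at most $C$, and that the second resolvent identity holds for such operators.

\paragraph{Interpolation and approximation.}
Let $\T$ be the set of $(a,b)\in[0,1-\kappa]^2$ that lie in the convex hull of $(1,1)$, $(\kappa,\alpha-\kappa)$ and $(\alpha-\kappa,\kappa)$. For $(a,b)\in\T$ put
\[
\theta=\theta(a,b)=\frac{a+b-\alpha}{2-\alpha},\qquad Y_{a,b}(W)=\jb H^{-a}W\jb H^{-b}.
\]
Note that $0\le\theta\le\min\{a,b\}$. We write $W_k\rightsquigarrow W$ if $N(W_k)\le4N$ and $Y_{a,b}(W_k)\to Y_{a,b}(W)$ in $\S^{p/\theta}$ for every $(a,b)\in\T$.

\begin{lem}\label{approx}
There are self-adjoint finite rank operators $V_k\rightsquigarrow V$ with $N(V_k)\le2N$ such that, for $W=V$ and $W=V_k$,
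\begin{equation}\label{interp}
\|Y_{a,b}(W)\|_{p/\theta}\le C\delta^\theta N^{1-\theta},\qquad(a,b)\in\T.
\end{equation}
\end{lem}

\begin{proof}
Consider $\jb{H+V}^{-a}V\jb H^{-b}$. At $(a,b)=(1,1)$ its $\S^p$-norm is $\delta$, by the resolvent identity. At the other two vertices its operator norm is at most $CN$, by Lemma \ref{scale}. Apply the three lines theorem for Schatten ideals \cite[\S III.13]{GK1} to its compressions to bounded spectral subspaces, first between these two vertices and then along segments ending at $(1,1)$. This bounds its $\S^{p/\theta}$-norm by $C\delta^\theta N^{1-\theta}$ on the convex hull. For $a\le1-\kappa$, Lemma \ref{scale} lets us replace $H+V$ by $H$. This gives \eqref{interp} for $V$.

Let $P_k=E_H([-k,k])$ and $q=p/\theta(1-\kappa,1-\kappa)$, which is the smallest exponent in \eqref{interp}. Then $P_kVP_k\in\S^q$ and $q<\infty$. Choose a self-adjoint finite rank $V_k$ with $\|V_k-P_kVP_k\|_q\le\min\{\delta,N\}/k$. Since $Y_{a,b}(P_kVP_k)=P_kY_{a,b}(V)P_k$, all assertions follow.
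\end{proof}

\paragraph{Multiple operator integrals.}
Let $g^{[l]}$ denote the $l$th divided difference of $g$. If $g^{(l)}(x)=\int e^{i\xi x}d\mu(\xi)$ for a finite measure $\mu$, then
\begin{equation}\label{simplex}
g^{[l]}(x_0,\dots,x_l)=\int_\R\int_{\Sigma_l}e^{i\xi\sigma_0x_0}\cdots e^{i\xi\sigma_lx_l}\,d\sigma\,d\mu(\xi),
\end{equation}
where $\Sigma_l$ is the standard simplex. The multiple operator integral (MOI) $T^A_{g^{[l]}}(W_1,\dots,W_l)$ is obtained by replacing the integrand with $e^{i\xi\sigma_0A}W_1\cdots W_le^{i\xi\sigma_lA}$. Any other such separation of variables gives the same operator \cite[Lemma 3.5]{PSS13}. For finite rank $W_1,\dots,W_n$ and $g\in C_c^\infty(\R)$ we put
\begin{align*}
\Lambda_A(g;W_1,\dots,W_n)&=\Tr\big(W_1T^A_{g^{[n-1]}}(W_2,\dots,W_n)\big)\\
&=\int_{\R^n}g^{[n-1]}(x_1,\dots,x_n)\Tr\big(W_1E_A(dx_1)\cdots W_nE_A(dx_n)\big).
\end{align*}
The last integral is taken against a finite linear combination of products of finite measures. The form $\Lambda_A$ is invariant under cyclic permutations of the $W_k$.

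We use the following known results; see \cite[Theorems 1.1 and 5.3]{PSS13} and \cite[Lemma 2.9 and Theorem 2.12]{NS25}.

\begin{thm}\label{pss}
\begin{enumerate}[\rm(i)]
\item If $1\le r_k<\infty$ and $\sum_{k=1}^n1/r_k=1$, then
\[
|\Lambda_A(g;W_1,\dots,W_n)|\le c_{r_1,\dots,r_n}\|g^{(n-1)}\|_\infty\prod_k\|W_k\|_{r_k}.
\]
\item Let $W$ be self-adjoint of finite rank, and let $f,\dots,f^{(n)}$ be Fourier transforms of integrable functions. Then Taylor's formula takes the form
\[
f(H+tW)=\sum_{l<n}t^lT^H_{f^{[l]}}(W,\dots,W)+n\int_0^t(t-t')^{n-1}T^{H+t'W}_{f^{[n]}}(W,\dots,W)\,dt'.
\]
\item For such $W$ there is a real-valued $\eta_W\in L^1(\R)$ with $\Tr R_{m,H,f}(W)=\int f^{(m)}\eta_W$ for all $f$ as in {\rm(ii)} with $n=m$. This includes all $f\in\V_m$.
\end{enumerate}
\end{thm}

We also use an identity from the proof of \cite[Theorem 3.3]{NS25}. With $x_S=(x_k)_{k\in S}$,
\begin{equation}\label{cov}
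g^{[n-1]}(x_1,\dots,x_n)=\sum_{\emptyset\ne S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}(gu^{|S|})^{[|S|-1]}(x_S)\prod_{k=1}^nu(x_k)^{-1}.
\end{equation}

\section{Estimating the trace of MOI on subordinate perturbations}

\paragraph{Splitting the resolvents.}
A \emph{scheme of length $n$} is a sequence $(a_k,b_k)\in\T$, $k=1,\dots,n$, with $b_k+a_{k+1}\le1$ for $k<n$. We write $\theta_k=\theta(a_k,b_k)$ and call $\tau=\sum_k\theta_k$ the \emph{total}. A scheme is \emph{proper} if $\theta_1>0$ and $\theta_n>0$. Let $\Theta_n$ be the largest total of a scheme of length $n$.

\begin{lem}\label{lp}
We have $\Theta_m\ge p$ and $s\le m+1$. Whenever $m=n_1+\dots+n_d$ with $n_\nu\in\N$, there are proper schemes of lengths $n_1,\dots,n_d$ whose totals add up to $p$.
\end{lem}

\begin{proof}
In case (F), alternate $(1-\kappa,1-\kappa)$ and $(\kappa,\kappa)$. The total is $2\lceil m/2\rceil\gamma/(2-\alpha)\ge p$.

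In case (O), $\T$ has vertices $(1,1)$, $(0,\alpha)$, $(\alpha,0)$. Introduce multipliers $x_1,\dots,x_{m-1}\ge0$ for the constraints $b_k+a_{k+1}\le1$, and put $x_0=x_m=0$. By linear programming duality, $\Theta_m$ is the minimum of
\[
F(x)=\sum_{k=1}^mh(x_{k-1},x_k),\qquad h(x,y)=\max\Big\{1-\frac{x+y}2,\ \frac{x+y}2-\alpha\min\{x,y\}\Big\}.
\]
Since $h(x,y)\ge\gamma(x+y)/2$, the minimizers form a compact convex set. Let $x$ be an extreme point of it, and put $\beta=1/(1+\gamma)$.

We claim that every $x_k$ lies in $\{0,\beta,1\}$. The function $h$ is locally affine off the diagonal and off the graph of the involution $\iota$ of $[0,1]$ given by $\iota(t)=1-\gamma t$ on $[0,\beta]$ and $\iota(t)=(1-t)/\gamma$ on $[\beta,1]$. Suppose that some coordinate equals $t\notin\{0,\beta,1\}$. Replace all coordinates equal to $t$ by $t+\epsilon$ and, if $t<1$, all coordinates equal to $\iota(t)$ by $\iota(t+\epsilon)$. For small $|\epsilon|$ this traces a segment through $x$ on which $F$ is affine, hence constant. This contradicts extremality.

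Using $\alpha\beta=2\beta-1$ and $\gamma\beta=1-\beta$, we find
\[
\begin{array}{c|cccccc}
(x,y)&(0,0)&(0,1)&(1,1)&(0,\beta)&(1,\beta)&(\beta,\beta)\\ \hline
h&1&\frac12&\gamma&1-\frac\beta2&\frac32(1-\beta)&1-\beta\\[2pt]
h-(1-\beta)&\beta&\beta-\frac12&\gamma(1-\beta)&\frac\beta2&\frac12(1-\beta)&0
\end{array}
\]
The last row is nonnegative, and its sum along any walk from $0$ to $\beta$ is at least $\beta/2$. So if some $x_k$ equals $\beta$, then
\[
F(x)\ge m(1-\beta)+\beta=\frac{1+m\gamma}{1+\gamma}\ge p,
\]
because $m\ge p+(p-1)/\gamma$.

Otherwise let $2r$ be the number of steps between $0$ and $1$. If $r=0$, then $F(x)=m\ge p$. If $1\le r\le\lfloor m/2\rfloor$, then $F(x)\ge r+(m-2r)\gamma$. This bound is affine in $r$, so it suffices to check the endpoints. For $r=1$ it is at least $p$ because $m\ge2+(p-1)/\gamma$; this also settles $m=3$. For even $m$ and $r=m/2$ it is at least $p$ because $m\ge2\lceil p\rceil-1$. For odd $m\ge5$ and $r=(m-1)/2$ we have
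\[
(1+\gamma)(r+\gamma)-(1+m\gamma)=(1-\gamma)(r-1-\gamma)\ge0.
\]
Thus $\Theta_m\ge p$ in both cases. For a maximal scheme, $s\le\sum_k(a_k+b_k)\le m+1$.

Cutting a maximal scheme into pieces shows that $\sum_\nu\Theta_{n_\nu}\ge p$. It remains to show that $\Theta_n>0$ and that each $\tau\in(0,\Theta_n]$ is the total of a proper scheme of length $n$. These schemes form a convex set, invariant under the reversal $(a_k,b_k)\mapsto(b_{n+1-k},a_{n+1-k})$. The pair $o=(\kappa,\alpha-\kappa)$ has $\theta=0$ and can be appended to any scheme. Appending copies of $o$ to $(1-\kappa,1-\kappa)$ gives $\Theta_n>0$. Now take a maximal scheme, delete its initial terms with $\theta=0$, and append as many copies of $o$. The average of the result and its reversal is proper and maximal. A convex combination with $(o,\dots,o)$ has total $\tau$.
\end{proof}

We fix such schemes for each of the finitely many decompositions of $m$.

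\paragraph{Summing over dyadic scales.}
For the rest of this section, $A$ is self-adjoint and $W_1,\dots,W_m$ are finite rank operators satisfying
\begin{equation}\label{hyp}
\|\jb A^{-a}W_k\jb A^{-b}\|_{p/\theta}\le C\delta^\theta N^{1-\theta},\qquad(a,b)\in\T.
\end{equation}
For $j\ge0$ let $L_j=E_A([-2^{j+1},2^{j+1}])$, and let $L_j=0$ for $j<0$. Put $\Delta_j=L_j-L_{j-1}$. For integers $j,l\ge0$ let
\[
\varphi_{j,l}(y)=y^{-1}(2^{j+1}/y)^l\ \text{ if }|y|>2^{j+1},\qquad\varphi_{j,l}(y)=0\ \text{ otherwise}.
\]

Two standard facts are needed. For integers $d,e$, the map $Z\mapsto\sum_j\Delta_{j-d}Z\Delta_{j+e}$ is a contraction on every $\S^q$, $q\ge1$. The triangular truncation $Z\mapsto\sum_j\Delta_{j-d}Z(I-L_j)$ is bounded on $\S^q$, $1<q<\infty$, uniformly in $d$. The latter is Macaev's theorem \cite[Chapter III]{GK2}, applied in $\H\oplus\H$ to the projections $\Delta_{j-d}\oplus\Delta_j$.

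\begin{lem}\label{chain}
Take one of the fixed proper schemes, of length $n$ and total $\tau$. Put $r=p/\tau$ and $\sigma=\alpha n+(2-\alpha)\tau-(n-1)$. For integers $l_1,\dots,l_{n-1}\ge0$ let
\begin{equation}\label{Cj}
C_j=L_jW_1\varphi_{j,l_1}(A)W_2\cdots\varphi_{j,l_{n-1}}(A)W_nL_j.
\end{equation}
Then, uniformly in the $l_k$,
\[
\Big(\sum_{j\ge0}\big(2^{-j\sigma}\|C_j\|_r\big)^r\Big)^{1/r}\le C\delta^\tau N^{n-\tau}.
\]
\end{lem}

\begin{proof}
Put $Y_k=\jb A^{-a_k}W_k\jb A^{-b_k}$, $\epsilon_k=1-b_k-a_{k+1}\ge0$, and
\[
\psi_{k,j}(y)=2^{j\epsilon_k}\jb y^{1-\epsilon_k}\varphi_{j,l_k}(y).
\]
Since $\sigma=a_1+b_n-\sum_k\epsilon_k$, we have
\[
2^{-j\sigma}C_j=\big(2^{-ja_1}\jb A^{a_1}L_j\big)X_j\big(2^{-jb_n}\jb A^{b_n}L_j\big),\qquad X_j=Y_1\psi_{1,j}(A)Y_2\cdots\psi_{n-1,j}(A)Y_n.
\]
Expanding $L_j=\sum_{d\ge0}\Delta_{j-d}$ on both sides gives
\[
2^{-j\sigma}\|C_j\|_r\le C\sum_{d,d'\ge0}2^{-da_1-d'b_n}\|\Delta_{j-d}X_j\Delta_{j-d'}\|_r.
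\]
The scheme is proper, so $a_1,b_n>0$. By Minkowski's inequality, it suffices to bound the $\ell^r$-norm in $j$ of $\|\Delta_{j-d}X_j\Delta_{j-d'}\|_r$, uniformly in $d,d'$.

Define $M_k(Z)=\sum_{j\ge d}\Delta_{j-d}Z\psi_{k,j}(A)$. We claim that $M_k$ is bounded on $\S^q$, $1<q<\infty$, uniformly in $d$ and $l_k$. If $\epsilon_k=l_k=0$, then $M_k$ is the triangular truncation followed by right multiplication by the bounded operator $\jb A\varphi_{0,0}(A)$. Otherwise,
\[
M_k(Z)=\sum_{e\ge1}\Big(\sum_{j\ge d}\Delta_{j-d}Z\Delta_{j+e}\Big)\Big(\sum_{j\ge d}\Delta_{j+e}\psi_{k,j}(A)\Big).
\]
The last factor has norm at most $2\cdot2^{-(e-1)(\epsilon_k+l_k)}$, which is summable in $e$. This proves the claim.

Let $Z_1=Y_1$ and $Z_{k+1}=M_k(Z_k)Y_{k+1}$. Then $\Delta_{j-d}Z_n=\Delta_{j-d}X_j$ for every $j\ge0$. For $k<n$, the exponent $p/(\theta_1+\dots+\theta_k)$ lies in $(1,\infty)$, because $\theta_1,\theta_n>0$ and $\tau\le p$. Hence the claim, H\"older's inequality and \eqref{hyp} give $\|Z_n\|_r\le C\delta^\tau N^{n-\tau}$. Finally,
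\[
\sum_j\|\Delta_{j-d}Z_n\Delta_{j-d'}\|_r^r=\Big\|\sum_j\Delta_{j-d}Z_n\Delta_{j-d'}\Big\|_r^r\le\|Z_n\|_r^r.\qedhere
\]
\end{proof}

\begin{thm}\label{dyadic}
Let $I_j=(-2^j,2^j)$. If $g_j\in C_c^\infty(I_j)$ and $\|g_j^{(m-1)}\|_\infty\le1$ for $j\ge0$, then
\[
\sum_{j\ge0}2^{-js}|\Lambda_A(g_j;W_1,\dots,W_m)|\le C\delta^pN^{m-p}.
\]
\end{thm}

\begin{proof}
Split the integral defining $\Lambda_A$ according to the set $S=\{k:|x_k|\le2^{j+1}\}$. The function $g_j$ vanishes near $x_k$ for $k\notin S$. So $S=\emptyset$ contributes nothing, and otherwise the Leibniz rule for divided differences gives
\[
g_j^{[m-1]}(x_1,\dots,x_m)=\Big(g_j\prod_{k\notin S}(\,\cdot-x_k)^{-1}\Big)^{[|S|-1]}(x_S).
\]
For $x\in I_j$ and $k\notin S$,
\[
\frac1{x-x_k}=-\sum_{l\ge0}2^{-l}(2^{-j}x)^l\varphi_{j,l}(x_k).
\]
Put $G_{j,l}(x)=(2^{-j}x)^lg_j(x)$. For $1\le d\le m$ we have $\|G_{j,l}^{(d-1)}\|_\infty\le C(1+l)^m2^{j(m-d)}$. We may therefore integrate term by term, and obtain
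\[
\Lambda_A(g_j;W_1,\dots,W_m)=\sum_{S\ne\emptyset}(-1)^{m-|S|}\sum_{l=(l_k)_{k\notin S}}2^{-|l|}\Lambda_A(G_{j,|l|};C_{j,1},\dots,C_{j,|S|}).
\]
Here the cyclic word $W_1\cdots W_m$ is cut after each position in $S$. The pieces have lengths $n_\nu$ adding up to $m$, and they give the operators $C_{j,\nu}$, each of the form \eqref{Cj}.

Use the schemes of Lemma \ref{lp} for these lengths, with the corresponding $\tau_\nu,r_\nu,\sigma_\nu$. Then $\sum_\nu1/r_\nu=1$ and $\sum_\nu\sigma_\nu=s-(m-|S|)$. By Theorem \ref{pss}(i),
\[
2^{-js}|\Lambda_A(G_{j,|l|};C_{j,1},\dots,C_{j,|S|})|\le C(1+|l|)^m\prod_\nu2^{-j\sigma_\nu}\|C_{j,\nu}\|_{r_\nu}.
\]
Sum over $j$ using H\"older's inequality and Lemma \ref{chain}, and then sum over $l$ and $S$.
\end{proof}

\section{Finite rank approximation and the local trace formula}

\begin{lem}\label{conv}
Let $B_k\rightsquigarrow B$ and $W_{j,k}\rightsquigarrow W_j$ for $j=1,\dots,n$. Put $A_k=H+B_k$ and $A=H+B$. Let $\rho_j=\varphi_j/u$, where $\varphi_0,\dots,\varphi_n$ are bounded and continuous. For any scheme of length $n$ and total $\tau\in(0,p]$, the product
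\begin{equation}\label{Zk}
\rho_0(A_k)W_{1,k}\rho_1(A_k)\cdots W_{n,k}\rho_n(A_k)
\end{equation}
has $\S^{p/\tau}$-norm at most $C\prod_j\|\varphi_j\|_\infty\prod_j\|Y_{a_j,b_j}(W_{j,k})\|_{p/\theta_j}$. It converges in $\S^{p/\tau}$ to the same product formed with $A$ and $W_j$.
\end{lem}

\begin{proof}
The product equals $K_{0,k}Y_{a_1,b_1}(W_{1,k})K_{1,k}\cdots Y_{a_n,b_n}(W_{n,k})K_{n,k}$, where
\[
K_{j,k}=\jb H^{b_j}\rho_j(A_k)\jb H^{a_{j+1}},\qquad b_0=a_{n+1}=0.
\]
Since $b_j+a_{j+1}\le1$, Lemma \ref{scale} gives $\|K_{j,k}\|\le C\|\varphi_j\|_\infty$. This proves the bound.

For convergence it suffices to show that $K_{j,k}$ converges strongly, since its adjoint has the same form. We have
\[
(A_k-i)^{-1}-(A-i)^{-1}=(A_k-i)^{-1}(B-B_k)(A-i)^{-1}.
\]
Here $B-B_k\to0$ strongly from $\H_{\alpha-\kappa}$ to $\H_{-\kappa}$, and $(A_k-i)^{-1}:\H_{-\kappa}\to\H_{1-\kappa}$ is uniformly bounded. So $\jb H^b(A_k-i)^{-1}\to\jb H^b(A-i)^{-1}$ strongly for $0\le b\le1-\kappa$. In particular, $\varphi_j(A_k)\to\varphi_j(A)$ strongly. Hence $K_{j,k}$ converges on the dense subspace $\H_{a_{j+1}}$, and by uniform boundedness everywhere.
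\end{proof}

From now on $V_k$ is the sequence of Lemma \ref{approx}. For $f\in\V_m$, the Leibniz rule shows that $(fu^{l+1})^{(l)}(x)=\int e^{i\xi x}d\mu_l^f(\xi)$ with finite measures $\mu_l^f$, $l=0,\dots,m$.

\begin{prop}\label{trclass}
Let $f\in\V_m$. Then $t\mapsto f(H+tV)$ is $m-1$ times differentiable on $(-1,1)$ in the operator norm, $R_{m,H,f}(V)\in\S^1$, and $R_{m,H,f}(V_k)\to R_{m,H,f}(V)$ in $\S^1$. There are bounded continuous functions $\Phi_l$, independent of $f$, such that
\begin{equation}\label{Phi}
\Tr R_{m,H,f}(V)=\sum_{l=0}^m\int_\R\Phi_l\,d\mu_l^f.
\end{equation}
\end{prop}

\begin{proof}
Let $|t|\le1$ and $G_k(t)=T_{f^{[m]}}^{H+tV_k}(V_k,\dots,V_k)$. By \eqref{cov} and \eqref{simplex}, $G_k(t)$ is a signed sum over nonempty $S\subseteq\{0,\dots,m\}$ of integrals of products \eqref{Zk} against $d\sigma\,d\mu^f_{|S|-1}(\xi)$. In these products $B_k=tV_k$ and $W_{j,k}=V_k$, while $\varphi_j(x)=e^{i\xi\sigma_jx}$ for $j\in S$ and $\varphi_j=1$ otherwise. Apply Lemma \ref{conv} with a scheme of length $m$ and total $p$. By dominated convergence, $G_k(t)$ is uniformly bounded in $\S^1$ and converges in $\S^1$ to an operator $G(t)$. The limit is given by the same formula with $V$ in place of $V_k$.

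In Theorem \ref{pss}(ii), with $W=V_k$ and $n=m$, the left-hand side converges strongly and the integral converges in $\S^1$. So the Taylor polynomials converge strongly for each $t$, and their limit is a polynomial $\Pi$ of degree less than $m$ with bounded coefficients. Thus
\[
f(H+tV)=\Pi(t)+m\int_0^t(t-t')^{m-1}G(t')\,dt'.
\]
As $G$ is bounded, this proves the differentiability and shows that
\[
R_{m,H,f}(V)=m\int_0^1(1-t)^{m-1}G(t)\,dt=\lim_{k\to\infty}R_{m,H,f}(V_k)\quad\text{in }\S^1.
\]
Taking the trace and integrating first in $t$ and $\sigma$ gives \eqref{Phi}. The $\Phi_l$ are continuous because, by Lemma \ref{scale}, the factors $\jb H^{b_j}\rho_j(A)\jb H^{a_{j+1}}$ are strongly$^*$ continuous in $\xi$.
\end{proof}

Let $\mathcal P$ be the space of polynomials of degree at most $m-2$. For $\eta\in L^1_{\rm loc}(\R)$ put $D_j(\eta)=\min_{Q\in\mathcal P}\|\eta-Q\|_{L^1(I_j)}$. Then
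\begin{equation}\label{dual}
D_j(\eta)=\sup\Big\{\Big|\int g^{(m-1)}\eta\Big|:\ g\in C_c^\infty(I_j),\ \|g^{(m-1)}\|_\infty\le1\Big\}.
\end{equation}
Indeed, by duality $D_j(\eta)$ is attained on a function in the unit ball of $L^\infty(I_j)$ orthogonal to $\mathcal P$. Shrinking its support by a dilation and then mollifying preserves the orthogonality. The resulting functions have the form $g^{(m-1)}$.

\begin{thm}\label{local}
There is a real-valued $\eta\in L^1_{\rm loc}(\R)$ that satisfies \eqref{tf} for all compactly supported $f\in\V_m$, and
\begin{equation}\label{camp}
\sum_{j\ge0}2^{-js}D_j(\eta)\le C\delta^pN^{m-p}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: a difference formula.} Let $W,W'$ be self-adjoint of finite rank and put $W_\zeta=W'+\zeta(W-W')$. We claim that, for $g\in C_c^\infty(\R)$,
\begin{equation}\label{diff}
\int g^{(m-1)}(\eta_W-\eta_{W'})=(m-1)\int_0^1\!\!\int_0^1(1-t)^{m-2}\Lambda_{H+tW_\zeta}(g;W-W',W_\zeta,\dots,W_\zeta)\,dt\,d\zeta.
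\end{equation}
First let $g=f'$ with $f\in C_c^\infty(\R)$. Since $\sum_{k=1}^lf^{[l]}(x_1,\dots,x_l,x_k)=g^{[l-1]}(x_1,\dots,x_l)$, cyclicity of the trace gives $\Tr T^H_{f^{[l]}}(W,\dots,W)=l^{-1}\Lambda_H(g;W,\dots,W)$. Also
\[
\frac d{d\zeta}\Tr\big(f(H+W_\zeta)-f(H)\big)=\Tr\big((W-W')g(H+W_\zeta)\big).
\]
Therefore
\[
\frac d{d\zeta}\Tr R_{m,H,f}(W_\zeta)=\Tr\big((W-W')R_{m-1,H,g}(W_\zeta)\big),
\]
and Theorem \ref{pss}(ii),(iii) gives \eqref{diff}.

By Theorem \ref{pss}(i),(iii), both sides of \eqref{diff} are continuous in the norm $\|g^{(m-1)}\|_\infty$. Take $\chi\in C_c^\infty(\R)$ with $\int\chi=1$. Any $g\in C_c^\infty(\R)$ is the limit in this norm of $g-(\int g)\,r^{-1}\chi(\cdot/r)$ as $r\to\infty$, and these functions have integral zero. This proves the claim.

\emph{Step 2: a uniform bound.} Write $\eta_k=\eta_{V_k}$, and take $W=V_k$, $W'=0$ in \eqref{diff}. By Lemmas \ref{scale} and \ref{approx}, condition \eqref{hyp} holds uniformly in $k,t,\zeta$. Theorem \ref{dyadic} and \eqref{dual} give \eqref{camp} for every $\eta_k$.

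\emph{Step 3: convergence.} Fix $j$ and let $g$ be as in \eqref{dual}. Take $W=V_k$, $W'=V_{k'}$ in \eqref{diff}, and put $A=H+tW_\zeta$. Applying \eqref{cov} twice gives
\[
g^{[m-1]}(x_1,\dots,x_m)=\sum_{\emptyset\ne S'\subseteq S\subseteq\{1,\dots,m\}}\pm(gu^{|S|+|S'|})^{[|S'|-1]}(x_{S'})\prod_{l=1}^mu(x_l)^{-1}\prod_{l\in S}u(x_l)^{-1}.
\]
Each variable in $S'$ carries two resolvents, and we attach one to each side. So $\Lambda_A(g;V_k-V_{k'},W_\zeta,\dots,W_\zeta)$ is a finite signed sum of terms $\Lambda_A(gu^{|S|+|S'|};Z_1,\dots,Z_{|S'|})$. The $Z_\nu$ are products of the form \eqref{Zk}, with $\varphi$'s equal to $1$ or $u^{-1}$, and their lengths add up to $m$.

By Theorem \ref{pss}(i) and Lemma \ref{lp}, each term is at most $c_j\prod_\nu\|Z_\nu\|_{p/\tau_\nu}$, where $c_j$ does not depend on $g$. Along any sequence $k,k'\to\infty$ we have $tW_\zeta\rightsquigarrow tV$, $W_\zeta\rightsquigarrow V$ and $V_k-V_{k'}\rightsquigarrow0$. By Lemma \ref{conv}, all these norms are uniformly bounded, and the one containing $V_k-V_{k'}$ tends to zero. Dominated convergence in $(t,\zeta)$ gives $D_j(\eta_k-\eta_{k'})\to0$.

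Subtract from $\eta_k$ the real polynomial in $\mathcal P$ that makes it orthogonal to $\mathcal P$ on $I_0$. On functions with this orthogonality, $D_j$ is equivalent to the norm of $L^1(I_j)$. So the new sequence converges in $L^1_{\rm loc}$ to a real-valued $\eta$. It satisfies \eqref{camp} by Fatou's lemma. It satisfies \eqref{tf} for compactly supported $f\in\V_m$ by Theorem \ref{pss}(iii) and Proposition \ref{trclass}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta$ be given by Theorem \ref{local}, and put $B=\delta^pN^{m-p}$.

\emph{The weights.} Let $Q_j=\sum_{l=0}^{m-2}q_{j,l}x^l$ be a real polynomial attaining $D_j=D_j(\eta)$. Put $e_j=2^{-js}(D_j+D_{j+1})$, so that $\sum_je_j\le CB$. We have $\|Q_{j+1}-Q_j\|_{L^1(I_j)}\le2^{js}e_j$. By rescaling and the equivalence of norms on $\mathcal P$,
\[
|q_{j+1,l}-q_{j,l}|\le C2^{j(s-l-1)}e_j.
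\]
Put $q_l=\lim_jq_{j,l}$ if $l+1\ge s$, and $q_l=q_{0,l}$ if $l+1<s$. In both cases, telescoping gives
\[
d_{j,l}:=2^{j(l+1-s)}|q_{j,l}-q_l|\le C\sum_{n\ge0}2^{-|n-j|\,|l+1-s|}e_n.
\]
The function $\eta_m=\eta-\sum_lq_lx^l$ satisfies
\[
2^{-js}\|\eta_m\|_{L^1(I_j)}\le2^{-js}D_j+C\sum_{l=0}^{m-2}d_{j,l}.
\]
The right-hand side is always at most $CB$, which proves (ii). If $s\notin\{1,\dots,m-1\}$, its sum over $j$ is at most $CB$, which proves (i). Since $s\le m+1$, (i) gives $\eta_m\in L^1(\R,\jb x^{-m-1}dx)$ when it applies. In the remaining cases $s\le m-1$, and (ii) gives the same conclusion.

For (iii), let $H$ be bounded below; the other case is symmetric. Since $\|\jb H^\alpha(H+y)^{-1}\|\to0$ as $y\to\infty$, the Neumann series in the proof of Lemma \ref{scale} shows that $H+tV\ge-c$ for some $c$ and all $|t|\le1$. So $R_{m,H,f}(V)=0$ for $f\in C_c^\infty(-\infty,-c)$. Hence $\eta$ agrees on $(-\infty,-c)$ with a real polynomial $Q$ of degree at most $m-1$. For large $j$, the $L^1$-norm of $Q_j-Q$ on $(-2^j,-2^{j-1})$ is at most $D_j$, so its $L^1$-norm on $I_j$ is at most $CD_j$. Thus $\|\eta-Q\|_{L^1(I_j)}\le CD_j$, and \eqref{camp} gives $\eta-Q\in L^1(\R,\jb x^{-s}dx)$.

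\emph{The trace formula.} Subtracting a polynomial of degree less than $m$ does not affect \eqref{tf} for compactly supported $f$. Let $f\in\V_m$ be arbitrary. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_r=\chi(\cdot/r)$ and $f_r=f\chi_r$ for $r\ge1$. Then $f_r^{(m)}\to f^{(m)}$ pointwise and $|f_r^{(m)}|\le c_f\jb x^{-m-1}$. Hence $\int f_r^{(m)}\eta_m\to\int f^{(m)}\eta_m$.

By the Leibniz rule,
\[
(f_ru^{l+1})^{(l)}=\sum_{n=0}^l\binom ln\big(u^{-n}(fu^{l+1})^{(l-n)}\big)\big(u^n\chi_r^{(n)}\big).
\]
The first factor is a linear combination of the functions $u^{k+1}f^{(k)}$, so it is the Fourier transform of a fixed finite measure. The second factor equals $(x/r-i/r)^n\chi^{(n)}(x/r)$. It is the Fourier transform of a measure that converges, against bounded continuous functions, to the unit mass at $0$ if $n=0$ and to zero if $n\ge1$. Convolution with a fixed finite measure preserves this convergence. So $f_r\in\V_m$ and $\mu_l^{f_r}\to\mu_l^f$ in the same sense. By \eqref{Phi}, $\Tr R_{m,H,f_r}(V)\to\Tr R_{m,H,f}(V)$. This proves \eqref{tf} for $f$.

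\emph{Uniqueness.} The difference of two spectral shift functions of order $m$ has zero $m$th distributional derivative. It is therefore a polynomial of degree at most $m-1$.
\end{proof}

\section{Proof of sharpness}

All examples have the form $H=\bigoplus_{k\ge k_0}H_k\otimes I_{n_k}$ and $V=\bigoplus_{k\ge k_0}V_k\otimes I_{n_k}$. Here $H_k,V_k$ now denote matrices of size at most $2$, and $k_0$ is large. For $f\in C_c^\infty(\R)$, the derivatives of $f(H+tV)$ at $0$ exist in norm by the Helffer--Sj\"ostrand formula, and they are computed blockwise. So $R_{m,H,f}(V)\in\S^1$ implies
\begin{equation}\label{blocks}
\sum_kn_k|\Tr R_{m,H_k,f}(V_k)|<\infty.
\end{equation}
When $V$ is an operator with $H$-bound zero, $\dom(H+V)=\dom H$. The resolvent identity then shows that \eqref{rcc} is equivalent to $\jb H^{-1}V\jb H^{-1}\in\S^p$.

\paragraph{The basic block.}
Let
\begin{equation}\label{block}
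H_k=\begin{pmatrix}0&0\\0&\lambda\end{pmatrix},\qquad V_k=\begin{pmatrix}0&v\\v&w\end{pmatrix}.
\end{equation}
Then $\|\jb{H_k}^{-1}V_k\jb{H_k}^{-1}\|=O(v/\lambda+w/\lambda^2)$. For $w>0$ put $b=w/\lambda$ and $\epsilon=v/w$. The lower eigenvalue of $H_k+tV_k$ is $\lambda e(bt)$, where
\[
e(z)=\tfrac12\Big(1+z-\sqrt{(1+z)^2+4\epsilon^2z^2}\Big)=-\frac{\epsilon^2z^2}{1+z}+O(\epsilon^4),
\]
uniformly for complex $|z|\le\frac12$ as $\epsilon\to0$. Let $\mathrm{rem}_mF$ be $F$ minus its Taylor polynomial of degree $m-1$ at $0$. For $m\ge2$, the remainder of $z^2/(1+z)$ is $(-z)^m/(1+z)$. By Cauchy's estimates, for fixed $m\ge2$ and $l\in\N$ there is $\epsilon_0>0$ such that
\begin{equation}\label{rem}
|\mathrm{rem}_me(b)|\asymp\epsilon^2b^m\asymp|\mathrm{rem}_m(1-2e)^l(b)|\qquad(0<\epsilon\le\epsilon_0,\ 0<b\le\tfrac14).
\end{equation}

Choose $f_l\in C_c^\infty(-2,2)$ equal to $x^l$ on $[-1,1]$. In the examples that use $f_l$, for $|t|\le1$ the lower eigenvalue lies in $[-1,1]$ and the upper one exceeds $2$. In particular, \eqref{rem} gives
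\begin{equation}\label{f1}
|\Tr R_{m,H_k,f_1}(V_k)|\asymp v^2w^{m-2}\lambda^{1-m}\qquad(m\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
Let $\lambda=\lambda_k=2^k$ and $r=\lceil m/2\rceil$. In each case below we find numbers $0<x<py$ and blocks such that the trace of the remainder has modulus $\asymp\lambda^{-x}$, while the block of $\jb H^{-1}V\jb H^{-1}$ (in Case 4, of the resolvent difference) is $O(\lambda^{-y})$. With $n_k=\lceil\lambda_k^x\rceil$, condition \eqref{rcc} then holds and \eqref{blocks} fails.

\emph{Case 1: $r<p$.} Use \eqref{block} with $v=1$, $w=0$, and $f=f_r$. The lower eigenvalue $E(t)$ vanishes to second order at $0$, and $E(1)\sim-1/\lambda$. Since $2r\ge m$, the trace of the remainder is $E(1)^r$. So $x=r$ and $y=1$. Here $V$ is bounded.

\emph{Case 2: $m\ge3$ and $1+(m-2)\gamma<p$.} Take $v=\epsilon_0$, $w=\lambda^\alpha$, $f=f_1$. By \eqref{f1}, $x=1+(m-2)\gamma$ and $y=1$.

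\emph{Case 3: $m\ge3$ and $1+m\gamma<(1+\gamma)p$.} Take $v=\lambda^{-\gamma}$, $w=\lambda^\alpha$, $f=f_1$. By \eqref{f1}, $x=1+m\gamma$ and $y=1+\gamma$.

In all three cases $V$ is $\alpha$-subordinate. If $m<2\lceil p\rceil-1$, we are in Case 1. Otherwise $m\ge3$, and failure of the first inequality in (O) puts us in Case 2 or Case 3.

Failure of (F) means $r\gamma<(1-\alpha/2)p$. If $r=1$, Case 1 applies. One case remains.

\emph{Case 4: $r\ge2$ and $r\gamma<(1-\alpha/2)p$.} Take $f=f_r$, $H_k=\diag(0,\lambda)$ and
\[
V_k=\begin{pmatrix}\lambda^{-\gamma}&\lambda^{\alpha/2}\\\lambda^{\alpha/2}&0\end{pmatrix}.
\]
Then $V$ is $\alpha$-form-subordinate. The matrix $H_k+V_k$ has eigenvalues $0$ and $\lambda+\lambda^{-\gamma}$, and its eigenprojections are within $O(\lambda^{\alpha/2-1})$ of those of $H_k$. So $y=1-\alpha/2$.

We have $\det(H_k+tV_k)=\lambda^\alpha(t-t^2)$. Hence the small eigenvalue is $\lambda^{-\gamma}(t-t^2)(1+o(1))$, uniformly for complex $|t|\le2$. At $t=1$, the remainder $\mathrm{rem}_m(t-t^2)^r$ equals $(-1)^r$ if $m=2r$, and $(-1)^r(1-r)$ if $m=2r-1$. Both are nonzero, so $x=r\gamma$.
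\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii), (iii)}]
In both parts $V$ is $\alpha$-subordinate and the blocks of $\jb H^{-1}V\jb H^{-1}$ are $O(\lambda_k^{\alpha-2})$. We take $n_k=\lceil2^{-k}\lambda_k^{(2-\alpha)p}\rceil$, so \eqref{rcc} holds.

(ii) Choose $\lambda_k\ge4\lambda_{k-1}\ge4$ with $\omega\ge4^k$ on $[\lambda_k,\infty)$. Use the scalar blocks $H_k=\lambda_k$ and $V_k=v_k=\lambda_k^\alpha$. Fix $\chi\in C_c^\infty(0,2)$ with $\chi(1)=1$, and let $f(x)=v_k^m\chi((x-\lambda_k)/v_k)$. Only the $k$th block contributes, and
\[
\Tr R_{m,H,f}(V)=n_kv_k^m\ge2^{-k}\lambda_k^s.
\]
Since $\|f^{(m)}\|_\infty$ does not depend on $k$, any $\eta_m$ satisfies $\int_{\lambda_k}^{3\lambda_k}|\eta_m|\ge c\,2^{-k}\lambda_k^s$. The weighted integral over this interval is therefore at least $c'2^k$, for every $k$.

(iii) Let $l=m-s\in\{1,\dots,m-1\}$, $\lambda=\lambda_k=\exp(\exp4^k)$, and
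\[
H_k=\begin{pmatrix}-\lambda&0\\0&\lambda\end{pmatrix},\qquad V_k=-2\lambda^\alpha\begin{pmatrix}1&\epsilon_0\\\epsilon_0&0\end{pmatrix}.
\]
The upper eigenvalue of $H_k+tV_k$ is $\lambda(1-2e(\lambda^{-\gamma}t))$, with $\epsilon=\epsilon_0$. Fix $\chi\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. Let
\[
f(x)=4^kx^l\chi(4^{-k}\log\log x)\ \text{ for }x>1,\qquad f(x)=0\ \text{ for }x\le1.
\]
Since $l<m$, every term of $f^{(m)}$ contains a derivative of $\chi$. Hence $|f^{(m)}(x)|\le c\jb x^{-s}\log^{-1}(2+|x|)$, with $c$ independent of $k$. If some $\eta_m$ were integrable with this weight, $\Tr R_{m,H,f}(V)$ would be bounded in $k$. But only the upper eigenvalue of the $k$th block contributes, and \eqref{rem} gives
\[
|\Tr R_{m,H,f}(V)|\asymp n_k4^k\lambda_k^{l-m\gamma}\ge2^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{never}]
Choose $\lambda_k\ge2^{k^2}$ with $\phi(\lambda_k)\ge\lambda_k^{1-1/k}$. Use \eqref{block} with
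\[
\lambda=\lambda_k,\qquad v=1/k,\qquad w=\lambda_k^{1-1/k},\qquad n_k=\big\lceil\lambda_k^{1+1/\sqrt k}\big\rceil,
\]
and let $f=f_1$. Then $V\phi(H)^{-1}$ is bounded. The blocks of $V(H-i)^{-1}$ have norm $O(1/k)$, so this operator is compact. The blocks of $\jb H^{-1}V\jb H^{-1}$ are $O(\lambda_k^{-1})$, and $\sum_kn_k\lambda_k^{-p}<\infty$ for every $p>1$. So \eqref{rcc} holds for every $p>1$.

Fix $m\ge2$. Since $b,\epsilon\to0$, formula \eqref{f1} applies for large $k$ and gives
\[
n_k|\Tr R_{m,H_k,f}(V_k)|\asymp k^{-2}\lambda_k^{1/\sqrt k-(m-2)/k}\to\infty.
\]
Thus \eqref{blocks} fails. For $m=1$ the block traces are the same as for $m=2$, because $e'(0)=0$.
\end{proof}

\end{document}
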